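\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand\Ccal{\mathcal{C}}
\newcommand\Dir{\mathcal{E}}
\newcommand\ep{\varepsilon}
\newcommand\Prob{\mathsf{Pr}}
\newcommand\Ex{\mathsf{E}}
\newcommand\uno{\mathbf{1}}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}
\newcommand\capa{\operatorname{cap}}
\newcommand\dist{\operatorname{dist}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\numberwithin{equation}{section}
\newtheoremstyle{mythm}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\newtheoremstyle{mydef}{9pt}{9pt}{\normalfont}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{mythm}
\newtheorem{thm}[equation]{Theorem.}
\newtheorem{pro}[equation]{Proposition.}
\newtheorem{lem}[equation]{Lemma.}
\newtheorem{cor}[equation]{Corollary.}
\theoremstyle{mydef}
\newtheorem{dfn}[equation]{Definition.}
\newtheorem{rmk}[equation]{Remark.}

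\begin{document}
\title[Jump processes and reversible random walks]
{On the duality between symmetric jump processes and reversible random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C81, 31C20, 60J50, 60J76}
\keywords{Ultrametric space, tree, network, Poisson boundary, jump process,
Dirichlet form, Na\"\i m kernel, inverse problem}

\begin{abstract}
{\sc Woess} showed that the Dirichlet regular nearest neighbour random walks on a
tree correspond to the isotropic jump processes on its boundary. We solve the
underlying inverse problem without assuming isotropy, nearest neighbour steps or
Dirichlet regularity. A kernel is the Na\"\i m kernel of a reversible random walk
with prescribed limit distribution if and only if it is bounded away from zero,
is a countable sum of kernels $f\otimes f$ with $f\ge0$, and has infinite integral
over every square of positive measure. The kernels of locally finite networks are
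singled out by the vanishing of a capacity, and each of them comes from simple
random walk on a cubic graph. In particular, every lower semicontinuous
stable-like kernel on a compact doubling space is attained exactly.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The energy of a harmonic function for a transient random walk on a tree can be
expressed through its boundary values. {\sc Kigami}~\cite{Ki1} studied the
resulting jump process on the boundary. {\sc Woess}~\cite{W-dual} proved that
this construction is a bijection, up to a linear time change, between the
Dirichlet regular nearest neighbour walks and the isotropic jump processes on
that compact ultrametric space. His result became part of the paper by
{\sc Bendikov, Grigor'yan, Pittet and Woess}~\cite{BGPW}.

One half of this picture is available in full generality. By a theorem of
{\sc Silverstein}~\cite{Si}, every transient reversible Markov chain induces a
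jump form on its boundary, whose kernel is the \emph{Na\"\i m kernel}. The
present paper supplies the other half. We determine all pairs $(\mu,\Theta)$,
consisting of a probability measure and a kernel, which occur as limit
distribution and Na\"\i m kernel of a reversible random walk.

For arbitrary countable networks, the conditions are that $\Theta$ is bounded
away from $0$, that $\Theta=\sum_k f_k\otimes f_k$ with $f_k\ge0$, and that
$\iint_{A\times A}\Theta=\infty$ whenever $\mu(A)>0$ (Theorem \ref{thm:III}).
For locally finite networks the last condition has to be strengthened to the
vanishing of a capacity, and then simple random walk on a cubic graph suffices
(Theorem \ref{thm:II}). On the boundary of a tree $T$, the walk can be made to
live on $T$. For continuous kernels it has $\partial T$ as its Martin boundary,
and we decide when it can be Dirichlet regular (Theorem \ref{thm:T}). Thus
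isotropy is not needed for the existence part of the duality: every lower
semicontinuous kernel which dominates the kernel of an isotropic process comes
from a random walk.

In \S\ref{sec:kernels} we introduce the kernels and their capacity. In
\S\ref{sec:walks} we define the Na\"\i m kernel by means of finite matrices and
derive the necessary conditions.

The results are in \S\ref{sec:duality}. In \S\ref{sec:duality}.{\bf A}, Dirichlet
regularity is removed from the bijection of \cite{W-dual}. The main construction
is in \S\ref{sec:duality}.{\bf B}; it runs Gaussian elimination backwards, adding
one finite layer of vertices at a time. In \S\ref{sec:duality}.{\bf C} we drop
local finiteness, and \S\ref{sec:duality}.{\bf D} contains applications and
counterexamples. The Appendix proves the Doob-Na\"\i m formula in the form used
here.

We close with some words on related work. The kernel originates in the potential
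theory of {\sc Na\"\i m}~\cite{Na} and {\sc Doob}~\cite{Do}.
{\sc Georgakopoulos}~\cite{Ge}, reporting on joint work with Kaimanovich,
interprets it as an effective conductance and notes that it gives infinite mass
to squares of positive measure.

Exact realisations of isotropic processes by walks on trees, including
non-compact spaces, are treated in \cite{Ki1}, \cite{Ki2}, \cite{BGPW} and
recently by {\sc Sun}~\cite{Su}; see also the survey \cite{W-survey}. Our
\S\ref{sec:duality}.{\bf A} is an elementary complement to this work. It combines
the tree potentials of {\sc Dellacherie, Mart\'\i nez and San
Mart\'\i n}~\cite{DMS} with the capacity criterion of {\sc Lyons}~\cite{Ly}.

Beyond trees, the closest results known to us are those of {\sc Kong, Lau and
Wong}~\cite{KLW1}, \cite{KLW2}. On self-similar sets and compact spaces of
homogeneous type, they construct walks on hyperbolic graphs whose Na\"\i m kernels
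are \emph{comparable} with a stable-like kernel. We obtain equality with a
prescribed kernel, but we do not claim that our graphs are hyperbolic. The use of
Schur complements is standard in inverse problems for finite networks; see
{\sc Curtis, Ingerman and Morrow}~\cite{CIM}.

\section{Ultrametric spaces, trees and kernels}\label{sec:kernels}

{\bf A. Isotropic kernels}

Let $T$ be a locally finite tree with root $o$ and forward degrees $\ge2$. As in
\cite{W-dual}, we write $x^-$ for the predecessor of $x$, $|x|$ for its distance
from $o$, $\partial T$ for the space of ends, $\wh T=T\cup\partial T$, and
$\xi\wedge\eta$ for the confluent with respect to $o$. The spaces $\partial T$
are precisely the compact ultrametric spaces without isolated points. Their balls
are the sets $\partial T_x$ of ends beyond a vertex $x$.

Let $j:T\to(0,\infty)$ satisfy $j(x)>j(x^-)$, and extend $j$ to $\partial T$ by
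taking limits along rays. We call
$$
J(\xi,\eta)=j(\xi\wedge\eta)
$$
an \emph{isotropic kernel}, and we put $r(o)=j(o)$ and $r(x)=j(x)-j(x^-)$. Given
a fully supported probability measure $\mu$ on $\partial T$, define $\phi$ by
\begin{equation}\label{eq:phi}
\frac1{\phi(x)}=\int j(x\wedge\eta)\,d\mu(\eta),\quad\text{so that}\quad
\frac1{\phi(x)}-\frac1{\phi(x^-)}=r(x)\,\mu(\partial T_x).
\end{equation}
The isotropic processes of \cite{W-dual} are the jump processes with kernel $J$
for which $\phi\to0$ along every ray. In that case $\phi$ is the ultrametric
element of the standard process.

\medskip

{\bf B. General kernels}

Let $X$ be a compact metric space with a Borel probability measure $\mu$. A
\emph{kernel} is a symmetric Borel function $\Theta:X\times X\to[0,\infty]$.
Relations between kernels are understood $\mu\otimes\mu$-almost everywhere. We
write $(f\otimes f)(\xi,\eta)=f(\xi)f(\eta)$. A \emph{step kernel} is a
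finite-valued kernel which is constant on the products of the cells of a finite
Borel partition.

\begin{dfn}\label{def:cap}
A kernel $\Theta$ is \emph{approximable} if it is the limit of an increasing
sequence of step kernels. It is \emph{completely positive} if
$\Theta=\sum_{k\ge0}f_k\otimes f_k$ with Borel functions $f_k:X\to[0,\infty)$.
Its \emph{capacity} is
$$
\capa(\Theta)=\inf\Bigl\{\sum\nolimits_k\alpha_k^2\;:\;
\sum\nolimits_k\alpha_kf_k\ge1\ \text{a.e.},\quad
\sum\nolimits_k f_k\otimes f_k\le\Theta\Bigr\},
$$
the infimum being over finite families of numbers $\alpha_k\ge0$ and Borel
functions $f_k\ge0$.
\end{dfn}

Completely positive kernels are approximable. So are lower semicontinuous ones:
take truncated infima over products of small cells. Approximability is
semicontinuity with respect to measurable rectangles, an idea familiar from
operator theory \cite{EKS}. We speak of the \emph{continuous case} when
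$X=\partial T$, $\mu$ is fully supported, and $\Theta:X\times X\to(0,\infty]$ is
continuous.

\begin{lem}\label{lem:cap}
Let $\capa(\Theta)=0$ and $M>0$. There are a finite set $I$, a unit vector
$(\alpha_i)_{i\in I}$ with positive entries, and simple functions $f_i\ge0$ such
that
$$
\sum\nolimits_i\alpha_if_i=1\ \text{everywhere},\qquad
M\sum\nolimits_i f_i\otimes f_i\le\Theta .
$$
In the continuous case the $f_i$ can be chosen locally constant.
\end{lem}

\begin{proof}
Take a family as in Definition \ref{def:cap} with all $\alpha_i>0$ and
$\|\alpha\|^2\le1/(8M)$. Truncate $f_i$ at $1/\alpha_i$, round it down to a
simple function, and modify it on a null set, so that
$s=\sum\alpha_if_i\ge1/2$ everywhere.

In the continuous case, $\sum f_i\otimes f_i\le\min\{\Theta,c\}$ for some
constant $c$, and the right hand side is continuous and positive. After
averaging the $f_i$ over the cells of a fine partition into balls, we therefore
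still have $\sum f_i\otimes f_i\le2\Theta$ and $s\ge1/2$.

In both cases, $\alpha/\|\alpha\|$ and $\|\alpha\|f_i/s$ have the required
properties.
\end{proof}

\section{Random walks and their boundary processes}\label{sec:walks}

{\bf A. Networks}

A \emph{network} is a countably infinite set $V$ with a root $o$ and symmetric
conductances $a(x,y)\ge0$, where $a(x,x)=0$, $m(x)=\sum_ya(x,y)<\infty$, and the
graph $\{a>0\}$ is connected. Its random walk $(Z_n)$ has the transition matrix
$P$ with entries $p(x,y)=a(x,y)/m(x)$. Its Laplacian and energy are
$$
Lv(x)=\sum_ya(x,y)\bigl(v(x)-v(y)\bigr),\qquad
\Dir(v)=\frac12\sum_{x,y}a(x,y)\bigl(v(x)-v(y)\bigr)^2 .
$$
For a transient network, the Green kernel $g(x,y)=\sum_np^{(n)}(x,y)/m(y)$ is
symmetric and positive definite. Brackets $\la\cdot,\cdot\ra$ denote the
unweighted scalar product.

A transient network \emph{has boundary $(X,\mu)$} if this is its Poisson
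boundary. That is, there is a shift-invariant $X$-valued random variable
$Z_\infty$ with law $\mu$ under $\Prob_o$, and every bounded harmonic function
has the form $h_\varphi(x)=\Ex_x\,\varphi(Z_\infty)$ with $\varphi$ bounded.
Equivalently, bounded shift-invariant random variables are a.s.\ functions of
$Z_\infty$. Let $\nu_x$ be the law of $Z_\infty$ under $\Prob_x$. The densities
$K(x,\cdot)=d\nu_x/d\mu$ are bounded, and they are harmonic in $x$.

We shall use the following facts \cite[Chapter 7]{W-Markov}. The Martin boundary
consists of the limits of $g(\cdot,z)/g(o,z)$ as $z\to\infty$. Every non-negative
harmonic function is the integral of these limits against a positive measure.
The walk converges a.s.\ in the Martin compactification. Its limit distribution
represents the function $1$, the Martin kernel is $d\nu_x/d\nu_o$, and the Martin
boundary equipped with $\nu_o$ is the Poisson boundary.

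\medskip

{\bf B. The Na\"\i m kernel}

For finite $F\subset V$ let $\Lambda_F=(g|_{F\times F})^{-1}$ and
$$
\Theta_F(\xi,\eta)=\la K(\cdot,\xi),\Lambda_FK(\cdot,\eta)\ra .
$$
Let $\tau\ge1$ be the first return time to $F$. The chain induced on $F$ has the
same Green function as the original one. Hence
\begin{equation}\label{eq:Lambda}
\Lambda_F(x,y)=m(x)\delta_x(y)-a_F(x,y),\qquad
a_F(x,y)=m(x)\Prob_x[\tau<\infty,\,Z_\tau=y].
\end{equation}

Let $F\subset F'$ be finite, and let $\Pi(z,x)$ be the probability that the walk
from $z$ first visits $F$ at $x$. Write $v^F=v-\Pi v$, and let $g^F$ be the Green
kernel of the walk killed on $F$. By the strong Markov property,
$g^F=g-\Pi g$, and this vanishes when the second variable is in $F$. So $g^F$ is
a Schur complement, and block elimination gives
\begin{equation}\label{eq:Schur}
\la v,\Lambda_{F'}w\ra=\la v,\Lambda_Fw\ra+
\bigl\la v^F,\bigl(g^F|_{(F'\setminus F)^2}\bigr)^{-1}w^F\bigr\ra .
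\end{equation}
Note that $K^F(z,\cdot)\ge0$, since it is the density of
$\Prob_z[Z_\infty\in\cdot\,,\ F\text{ is never visited}]$.

Now enumerate $V=\{x_0=o,x_1,\dots\}$ and add one vertex at a time. We obtain
finitely supported vectors $\lambda_k$ with
$\Lambda_{\{x_0,\dots,x_n\}}=\sum_{k\le n}\lambda_k\lambda_k^\top$, for which the
functions $f_k(\xi)=\la\lambda_k,K(\cdot,\xi)\ra$ are bounded and non-negative.
Here $f_0=g(o,o)^{-1/2}$.

\begin{dfn}\label{def:Naim}
The \emph{Na\"\i m kernel} of a network with boundary $(X,\mu)$ is
$$
\Theta=\sup\nolimits_F\Theta_F=\sum\nolimits_{k\ge0}f_k\otimes f_k .
$$
We then say that the network \emph{realises} $(\mu,\Theta)$.
\end{dfn}

This is Silverstein's definition in matrix form, up to the factor $m(o)$. For a
nearest neighbour walk on $T$ and $F=\{x:|x|\le n\}$, we have
$K(\cdot,\xi)=g(\cdot,u)/g(o,u)$ on $F$, where $u$ is the $n$-th vertex of the
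ray to $\xi$. If $v$ corresponds to $\eta$ in the same way, then
\begin{equation}\label{eq:treeNaim}
\Theta_F(\xi,\eta)=\frac{g(u,v)}{g(o,u)g(o,v)}=\frac{g(x,x)}{g(x,o)^2},
\qquad x=u\wedge v .
\end{equation}
So we recover the kernel of \cite{W-dual}.

\begin{thm}[(Doob-Na\"\i m formula \cite{Si})]\label{thm:DN}
If a network realises $(\mu,\Theta)$, then for every $\varphi\in L^2(\mu)$,
$$
\Dir(h_\varphi)=\frac12\iint\bigl(\varphi(\xi)-\varphi(\eta)\bigr)^2\,
\Theta(\xi,\eta)\,d\mu(\xi)\,d\mu(\eta)\ \in[0,\infty].
$$
\end{thm}

Suppose that $X=\partial T$ and that locally constant functions have finite
energy. Their closure is the domain of a regular Dirichlet form, whose Hunt
process is the \emph{boundary process}. The form determines $\Theta$ off the
diagonal. The diagonal matters only at atoms of $\mu$, where $\Theta=\infty$ by
the next proposition. Thus, asking which jump processes are boundary processes
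amounts to asking which pairs $(\mu,\Theta)$ are realised.

\begin{pro}\label{pro:nec}
If a network realises $(\mu,\Theta)$, then $\Theta$ is completely positive,
$\Theta\ge1/g(o,o)$, and $\iint_{A\times A}\Theta\,d\mu\,d\mu=\infty$ whenever
$\mu(A)>0$. If the network is locally finite, then $\capa(\Theta)=0$.
\end{pro}

\begin{proof}
The first two assertions are contained in Definition \ref{def:Naim}. For
$\beta\ge0$ supported in $\{x_0,\dots,x_n\}$, put
$\alpha_k=|\la\lambda_k,g\beta\ra|$, $k\le n$. Then
\begin{equation}\label{eq:alpha}
\sum\nolimits_k\alpha_kf_k\ge\la\beta,K\ra,\qquad
\sum\nolimits_k\alpha_k^2=\la\beta,g\beta\ra .
\end{equation}
By harmonicity and reversibility, $\la\beta P^t,K\ra=\la\beta,K\ra$ and
\begin{equation}\label{eq:push}
\la\beta P^t,g(\beta P^t)\ra=\sum_{x,y}\beta(x)\beta(y)\sum_{s\ge2t}
\frac{p^{(s)}(x,y)}{m(y)}\to0\quad\text{as }t\to\infty .
\end{equation}
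Take $\beta_t=\delta_oP^t$, so that $\la\beta_t,K\ra=1$. In the locally finite
case $\beta_t$ has finite support, and \eqref{eq:alpha} gives $\capa(\Theta)=0$.
In general, apply \eqref{eq:alpha} to finite truncations of $\beta_t$, integrate
over $A$ and use Cauchy-Schwarz. This yields
$\mu(A)^2\le\la\beta_t,g\beta_t\ra\iint_{A\times A}\Theta$, and we let
$t\to\infty$.
\end{proof}

Suppose that the walk of a network $V'$ a.s.\ visits the subset $V\ni o$, from
every starting point. The \emph{trace} on $V$ is the network with the conductances
$a_V(x,y)$, $x\ne y$, defined as in \eqref{eq:Lambda}.

\begin{lem}\label{lem:trace}
If the trace on $V$ realises $(\mu,\Theta)$, then so does $V'$.
\end{lem}

\begin{proof}
Define $Z_\infty$ through the successive visits to $V$. Restriction to $V$ is a
bijection between the bounded harmonic functions, and it preserves $g$ and $K$.
So it preserves $\Theta_F$ for $F\subset V$. By \eqref{eq:Schur} and
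$g^F(z,z)\ge1/m(z)$, adding a vertex $z$ to $F$ increases $\iint\Theta_F$ by at
most $m(z)\Prob_z[F\text{ is never visited}]^2$. For fixed finite
$F'\subset V'$, it follows that $\iint(\Theta_{F\cup F'}-\Theta_F)\to0$ as
$F\uparrow V$. Hence $\Theta_{F'}\le\Theta$.
\end{proof}

\section{The duality between random walks and jump processes}\label{sec:duality}

We answer the following three questions.

\smallskip
(I) Which pairs $(\mu,\Theta)$ are realised by nearest neighbour walks on $T$,
when Dirichlet regularity is not required?

\smallskip
(II) Which pairs are realised by locally finite networks?

\smallskip
(III) Which pairs are realised by arbitrary networks?

\bigskip

{\bf A. Answer to question (I)}

\begin{thm}\label{thm:I}
Consider the transient nearest neighbour networks on $T$ with fully supported
limit distribution. Passing to the limit distribution and the Na\"\i m kernel maps
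them bijectively onto the pairs $(\mu,J)$, where $\mu$ is a fully supported
probability measure and $J$ is an isotropic kernel with
\begin{equation}\label{eq:polar}
\iint J\,d\rho\,d\rho=\infty\quad
\text{for every Borel probability measure $\rho$ on }\partial T .
\end{equation}
With $\phi$ as in \eqref{eq:phi}, we have $g(\cdot,o)=\phi$ and
\begin{equation}\label{eq:cond}
a(x^-,x)=\frac{\mu(\partial T_x)}{\phi(x^-)-\phi(x)} .
\end{equation}
\end{thm}

\begin{proof}
Counting crossings of an edge shows that for every transient network on $T$,
\begin{equation}\label{eq:flow}
\nu_o(\partial T_x)=a(x^-,x)\bigl(g(x^-,o)-g(x,o)\bigr).
\end{equation}

Let $\mu$ and $j$ be given. Assign the resistance $r(x)$ to the edge $[x^-,x]$,
and let $c$ be the resulting effective conductance from $o$ to infinity. Since
$\iint J\,d\rho\,d\rho=\sum_xr(x)\rho(\partial T_x)^2$, the flow criterion for
transience \cite{Ly}, \cite[Chapter 2]{LP} says that \eqref{eq:polar} holds if
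and only if $c=0$.

Join $o$ to a cemetery by the resistance $r(o)$. Let $H$ be the Laplacian of this
killed network and $g_H$ its Green kernel, so that $1/g_H(o,o)=c+1/r(o)$. The
function $j(\cdot\wedge y)$ carries a unit current between the cemetery and $y$.
Thus $Hj(\cdot\wedge y)=\delta_y$, and likewise $Hj(\cdot\wedge\eta)=0$ for
$\eta\in\partial T$. In particular $h=1/\phi$ satisfies $Hh=0$. By
\eqref{eq:phi}, the conductances \eqref{eq:cond} equal $h(x^-)h(x)/r(x)$. So
their Laplacian is $v\mapsto hH(hv)$, and their Green kernel is
$g=g_H/(h\otimes h)$.

If $c=0$, the killed walk dies a.s., so bounded solutions of $Hv=\delta_y$ are
unique and $g_H(x,y)=j(x\wedge y)$. Then $g(x,o)=\phi(x)$, and \eqref{eq:flow}
and \eqref{eq:treeNaim} show that the network realises $(\mu,J)$.

Conversely, start with a network with fully supported $\mu=\nu_o$, and put
$j(x)=g(x,x)/g(x,o)^2$. Then
$$
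K(x,\eta)=\frac{g(x,x\wedge\eta)}{g(o,x\wedge\eta)}=g(x,o)\,j(x\wedge\eta).
$$
Integrating against $\mu$ gives $g(\cdot,o)=\phi$. By \eqref{eq:flow}, $\phi$ is
strictly decreasing and \eqref{eq:cond} holds. Hence $r>0$, and the network is
determined by $(\mu,J)$. Finally $g_H(o,o)=h(o)^2g(o,o)=r(o)$, so that $c=0$.
\end{proof}

Multiplying $a$ by a constant multiplies $J$ by the same constant. The
normalisation $m(o)=1$ therefore produces the unique linear time change of
\cite{W-dual}, whose theorem is the case where $\phi\to0$ along every ray.

Condition \eqref{eq:polar} does not involve $\mu$. On the binary tree it holds
for $j(x)=2^{|x|}$. If $\mu$ is the Bernoulli measure with weights $1/3$ and
$2/3$, then $\phi\to1/2$ along the lightest ray, so this pair is not covered by
\cite{W-dual}.

\bigskip

{\bf B. Answer to question (II)}

\begin{thm}\label{thm:II}
Let $X$ be a compact metric space, $\mu$ a Borel probability measure and $\Theta$
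a kernel. The following are equivalent.
\begin{itemize}
\item[(a)] A locally finite network realises $(\mu,\Theta)$.
\item[(b)] A cubic graph with unit conductances realises $(\mu,\Theta)$.
\item[(c)] $\Theta$ is bounded away from $0$ and approximable, and
$\capa(\Theta)=0$.
\end{itemize}
\end{thm}

We call a walk on $T$ \emph{Dirichlet regular} if $g(x,o)\to0$ as $x\to\infty$
and $\nu_x\to\delta_\xi$ weakly as $x\to\xi\in\partial T$.

\begin{thm}\label{thm:T}
Let $X=\partial T$, let $\mu$ be fully supported, and assume {\rm(c)}.
\begin{itemize}
\item[(i)] The network in {\rm(a)} can be chosen with vertex set $T$, so that
$Z_n\to Z_\infty$ a.s.\ in $\wh T$.
\item[(ii)] In the continuous case it can be chosen so that $\wh T$ is its Martin
compactification.
\item[(iii)] If in addition $\Theta$ is finite off the diagonal, then it can be
chosen Dirichlet regular if and only if
$\int\Theta(\xi,\eta)\,d\mu(\eta)=\infty$ for every $\xi$.
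\end{itemize}
\end{thm}

The implication (b)$\Rightarrow$(a) is trivial, and (a)$\Rightarrow$(c) is
Proposition \ref{pro:nec}.

\begin{proof}[\bf Proof of Theorem \ref{thm:II}, (c)$\Rightarrow$(a)]
Fix $\theta>0$ with $\Theta\ge2\theta$ and step kernels $Q_n\uparrow\Theta$. Let
$\ep_n=2^{-n-1}$. We shall construct
\begin{itemize}
\item disjoint finite layers $S_0=\{o\},S_1,S_2,\dots$, and vectors
$u_n=(u_x)_{x\in S_n}$ of strictly positive simple functions on $X$;
\item positive definite $S_n\times S_n$ matrices $\Gamma_n$ with non-negative
entries, whose inverses $D_n$ have strictly negative off-diagonal entries;
\item non-negative $S_n\times S_{n+1}$ matrices $B_n$ with $u_n=B_nu_{n+1}$.
\end{itemize}
We start with $u_o=\theta$ and $\Gamma_0=1/\theta$. For a function $v$ on
$W_n=S_0\cup\dots\cup S_n$ with restrictions $v_s$ to the layers, put
$(\nabla v)_0=v_0$ and $(\nabla v)_s=v_s-B_{s-1}^\top v_{s-1}$. Define
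$$
\wt\Lambda_n(v)=\sum_{s\le n}\la(\nabla v)_s,D_s(\nabla v)_s\ra,\qquad
\Theta_n(\xi,\eta)=\sum_{s\le n}\la u_s(\xi),\Gamma_su_s(\eta)\ra,
$$
and $A_n=B_nD_{n+1}B_n^\top$. The form $\wt\Lambda_n$ is positive definite, and
$\Theta_0=\theta\le(1-\ep_0)\Theta$. Our requirements are
\begin{gather}
B_nD_{n+1}>0\ \text{entrywise},\qquad D_n+A_n<0\ \text{off the diagonal},
\label{eq:R1}\\
\la v_n,A_nv_n\ra<\ep_n\wt\Lambda_n(v)\quad\text{for }v\ne0,\label{eq:R2}\\
(1-\ep_n)Q_n\le\Theta_{n+1}\le(1-\ep_{n+1})\Theta .\label{eq:R3}
\end{gather}

\smallskip
\noindent\emph{Adding a layer.} Suppose that the layers up to $S_n$ are given.
Consider the strictly positive step kernel
$$
R=\bigl((1-\ep_n)Q_n-\Theta_n\bigr)^++\ep_n\theta/4 .
$$
Choose a partition $\Ccal_n$ of $X$ into $N$ non-empty Borel sets of diameter
$\le\ep_n$ which refines $\Ccal_{n-1}$, such that $u_0,\dots,u_n$ are constant on
its cells and $R$ is constant on their products. Let $q(C,C')>0$ be the value of
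$R$ on $C\times C'$, and let $b_0(x,C)>0$ be the value of $u_x$ on $C$, for
$x\in S_n$.

As $M\to\infty$, the matrix $M(M+q)^{-1}$ tends to the identity. So we can fix $M$
such that the following holds for $b=b_0$.
\begin{itemize}
\item[$(*)$] $M+q$ is positive definite, the matrices $q(M+q)^{-1}$ and
$b(M+q)^{-1}$ have positive entries, and $b(M+q)^{-1}b^\top$ satisfies the
conditions imposed on $A_n$ in \eqref{eq:R1} and \eqref{eq:R2}.
\end{itemize}
Then Lemma \ref{lem:cap} provides a unit vector $(\alpha_i)_{i\in I}$ and
functions $f_i$ with
$$
\sum\nolimits_i\alpha_if_i=1,\qquad
M\sum\nolimits_if_i\otimes f_i\le\ep_n\Theta/4 .
$$

For $0<t\le1/(2N)$ let $\chi_C=(1-Nt)\uno_C+t$, $C\in\Ccal_n$. These functions
have sum $1$ and the same span as the $\uno_C$. Hence $u_n=b\chi$ for a unique
matrix $b$, and $b\to b_0$ as $t\to0$. Since $(*)$ is an open condition, we can
fix $t$ so that $(*)$ holds for $b$ and
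\begin{equation}\label{eq:t}
\Bigl|\frac{b(x,C)}{b_0(x,C)}-1\Bigr|\le\ep_n,\qquad
\bigl|\la\chi(\xi),q\chi(\eta)\ra-R(\xi,\eta)\bigr|+2Mt\le\frac{\ep_n\theta}4
\end{equation}
for all $x,C,\xi,\eta$.

Put $S_{n+1}=\Ccal_n\times I$. Let $E$ be the $S_{n+1}\times\Ccal_n$ matrix with
$E\bigl((C,i),C'\bigr)=\alpha_i\delta_C(C')$, so that $E^\top E$ is the identity.
Define
$$
u_{(C,i)}=(1-Nt)\uno_Cf_i+t\alpha_i,\qquad B_n=bE^\top,\qquad
\Gamma_{n+1}=M+EqE^\top .
$$
Then $E^\top u_{n+1}=\chi$, whence $B_nu_{n+1}=u_n$. The matrix $\Gamma_{n+1}$ is
positive definite, and multiplying out shows that
\begin{gather*}
D_{n+1}=M^{-1}\bigl(\mathrm{Id}-Eq(M+q)^{-1}E^\top\bigr),\\
B_nD_{n+1}=b(M+q)^{-1}E^\top,\qquad A_n=b(M+q)^{-1}b^\top .
\end{gather*}
So $(*)$ yields \eqref{eq:R1}, \eqref{eq:R2} and the sign condition on $D_{n+1}$.
Furthermore,
\begin{gather*}
(\Theta_{n+1}-\Theta_n)(\xi,\eta)=M\la u_{n+1}(\xi),u_{n+1}(\eta)\ra
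+\la\chi(\xi),q\chi(\eta)\ra,\\
0\le\la u_{n+1}(\xi),u_{n+1}(\eta)\ra\le\sum\nolimits_if_i(\xi)f_i(\eta)+2t .
\end{gather*}
Together with \eqref{eq:t}, this gives the lower bound in \eqref{eq:R3}, and also
$$
\Theta_{n+1}\le\max\{\Theta_n,(1-\ep_n)Q_n\}+\ep_n\theta/2+\ep_n\Theta/4
\le(1-\ep_n/2)\Theta .
$$
This completes the induction. By \eqref{eq:R3}, $\Theta_n\uparrow\Theta$.

\smallskip
\noindent\emph{The network.} Let $V=\bigcup_nS_n$. Let $H$ be the symmetric block
tridiagonal matrix with the blocks $D_n+A_n$ on $S_n\times S_n$ and
$-B_nD_{n+1}$ on $S_n\times S_{n+1}$. In other words,
$$
(Hv)_n=D_n(\nabla v)_n-B_nD_{n+1}(\nabla v)_{n+1}.
$$
Define $k(\cdot,\xi)$ on $V$ by $(\nabla k(\cdot,\xi))_n=\Gamma_nu_n(\xi)$. Since
$\nabla^{-1}$ has non-negative entries, $k>0$. Also $k(o,\xi)=1$ and
$Hk(\cdot,\xi)=u_n(\xi)-B_nu_{n+1}(\xi)=0$ on $S_n$. Put
$$
h(x)=\int k(x,\xi)\,d\mu(\xi),\qquad a(x,y)=-H(x,y)h(x)h(y)\quad(x\ne y).
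$$
By \eqref{eq:R1} this is a locally finite network, in which each
$S_n\cup S_{n+1}$ spans a complete graph. Since $Hh=0$, its Laplacian is
$v\mapsto hH(hv)$. So $K(x,\xi)=k(x,\xi)/h(x)$ is harmonic in $x$.

Let $\wt g=\nabla^{-1}\Gamma(\nabla^{-1})^\top$, where $\Gamma$ is block diagonal
with blocks $\Gamma_n$. As $\nabla$ is block triangular, the restriction of
$\wt g$ to $W_n$ is the inverse of the matrix of $\wt\Lambda_n$.

\smallskip
\noindent\emph{Claim 1. The network is transient, and $g=\wt g/(h\otimes h)$.}

\smallskip
The restriction $H_n$ of $H$ to $W_n$ is the matrix of the form
$\wt\Lambda_n(v)+\la v_n,A_nv_n\ra$. By \eqref{eq:R2}, we have
$(1+\ep_n)^{-1}\wt g\le H_n^{-1}\le\wt g$ as quadratic forms on $W_n$. Hence
$H_n^{-1}\to\wt g$ entrywise. But $H_n^{-1}/(h\otimes h)$ is the Green kernel of
the walk killed upon leaving $W_n$, which increases to $g$. This proves Claim 1.

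\smallskip
Let $\Omega$ be the compact space of decreasing sequences $(C_n)$ with
$C_n\in\Ccal_n$. A function which is constant on the cells of some $\Ccal_n$ will
be regarded as a continuous function on $\Omega$. This applies to every
$K(x,\cdot)$.

\smallskip
\noindent\emph{Claim 2. The Martin boundary is $\Omega$, with Martin kernel $K$,
and the functions $K(x,\cdot)$ span a dense subspace of $C(\Omega)$.}

\smallskip
Let $z=(C,i)\in S_{n+1}$ and $\xi\in C$. For $s\le n$,
\begin{align*}
(\nabla\wt g(\cdot,z))_s&=\alpha_i\,\Gamma_sB_s\cdots B_{n-1}\,b(\cdot,C),\\
(\nabla k(\cdot,\xi))_s&=\Gamma_sB_s\cdots B_{n-1}\,b_0(\cdot,C).
\end{align*}
These matrices and $\nabla^{-1}$ are non-negative, so \eqref{eq:t} gives
\begin{equation}\label{eq:Martin}
\Bigl|\frac{\wt g(x,z)}{\alpha_i\,k(x,\xi)}-1\Bigr|\le\ep_n
\quad\text{for }x\in W_n .
\end{equation}
Consequently $g(x,z)/g(o,z)\to K(x,\omega)$ when $z\to\infty$ and the cell of $z$
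tends to $\omega\in\Omega$. Every sequence $z\to\infty$ has a subsequence of this
kind, and every $\omega$ occurs. The span of the $K(x,\cdot)$ contains the
components of $u_{n+1}=D_{n+1}(\nabla k)_{n+1}$, hence the $\chi_C$, hence the
$\uno_C$. So it is dense. In particular, distinct $\omega$ give distinct
functions $K(\cdot,\omega)$. This proves Claim 2.

\smallskip
By density, a measure $\rho$ on $\Omega$ is determined by the function
$\int K(\cdot,\omega)\,d\rho(\omega)$. Since $\int K(x,\xi)\,d\mu(\xi)=1$, the
limit distribution from $o$ is the image of $\mu$ under the natural map
$X\to\Omega$. This map has a continuous left inverse, because the diameters of the
cells tend to $0$. Thus the network has boundary $(X,\mu)$, and
$d\nu_x=K(x,\cdot)\,d\mu$. Finally, by Claim 1,
$$
\Theta_{W_n}(\xi,\eta)=\sum_{s\le n}
\la(\nabla k(\cdot,\xi))_s,D_s(\nabla k(\cdot,\eta))_s\ra=\Theta_n(\xi,\eta),
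$$
so that the Na\"\i m kernel is $\Theta$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:T}]
(i) For each vertex $z=(C,i)$ choose $\xi_z\in C$, and for each $x\in T$ choose
$\eta_x\in\partial T_x$. By Claim 2, $\xi_{Z_n}\to Z_\infty$ a.s. Every point of
$\partial T$ is a cluster point of both families. We use the classical
back-and-forth argument. Enumerate $V$ and $T$ and match the roots. At step $n$
take the first unmatched element, alternately of $V$ and of $T$, and match it with
an unmatched element on the other side whose point is within distance $1/n$. This
gives a bijection $\sigma:V\to T$ with $\dist(\xi_z,\eta_{\sigma(z)})\to0$ as
$z\to\infty$. Transport the network by $\sigma$.

(ii) Here we can take locally constant $Q_n$ which increase to $\Theta$
everywhere, locally constant $f_i$, and partitions into balls. Then
$\Omega=\partial T$, and Claim 2 applies.

(iii) In the construction just described, \eqref{eq:R3} holds everywhere by
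continuity. If $\int\Theta(\xi,\cdot)\,d\mu=\infty$ for all $\xi$, then
$I_n(\xi)=\int\Theta_n(\xi,\cdot)\,d\mu\to\infty$ uniformly, by Dini's theorem.
Induction on $n$ shows that
$\sum_{x\in S_n}u_x(\xi)k(x,\eta)=\Theta_n(\xi,\eta)$. For $z=(C,i)\in S_{n+1}$,
$$
k(z,\eta)=Mu_z(\eta)+\alpha_i\,(q\chi(\eta))_C
+\alpha_i\sum_{x\in S_n}b(x,C)k(x,\eta).
$$
Let $\xi\in C$. By \eqref{eq:t}, the last sum lies between
$\frac12\Theta_n(\xi,\eta)$ and $\frac32\Theta_n(\xi,\eta)$. Hence
$h(z)\ge\alpha_iI_n(\xi)/2$. For $\eta\notin C$ we have
$Mu_z(\eta)=Mt\alpha_i\le\theta\alpha_i$, and
$(q\chi(\eta))_C\le2\Theta_{n+1}(\xi,\eta)$ because $\chi_C(\xi)\ge1/2$. So
$k(z,\eta)\le4\alpha_i\Theta(\xi,\eta)$. Using \eqref{eq:Martin} with $x=o$, we get
$$
g(z,o)\le\frac3{I_n(\xi)},\qquad
\nu_z(A)\le\frac{8\sup_{C\times A}\Theta}{I_n(\xi)}\quad\text{if }A\cap C=\emptyset .
$$
Dirichlet regularity follows.

Conversely, let a locally finite realisation satisfy $g(x,o)\to0$, and let
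$F\ni o$ be finite. By \eqref{eq:Lambda}, the value of $e=\Lambda_FK(\cdot,\xi)$
at $x$ is the density at $\xi$ of
$m(x)\Prob_x[\tau=\infty,\,Z_\infty\in\cdot\,]$. So $e\ge0$, and $e$ is supported
in the set $F^*$ of those $x\in F$ which have a neighbour outside $F$. Since
$\la e,g(\cdot,o)\ra=K(o,\xi)=1$, for almost every $\xi$ we have
$$
\int\Theta_F(\xi,\cdot)\,d\mu=\la e,\uno\ra\ge1\big/\max\nolimits_{F^*}g(\cdot,o).
$$
Now $\Theta_F\le\min\{\Theta,c\}$ for some constant $c$. By continuity, the lower
bound holds for $\int\min\{\Theta(\xi,\cdot),c\}\,d\mu$ at every $\xi$. It tends
to $\infty$ as $F$ exhausts the vertex set.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:II}, (c)$\Rightarrow$(b)]
We modify the network constructed above in three steps.

\smallskip
\noindent\emph{Step 1: degrees $\le3$.} Halve the conductances inside each layer.
This writes the network as a sum of complete graphs on the sets
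$S=S_n\cup S_{n+1}$. Let $c$ be the vector of conductances of one of them. To each
$x\in S$ attach a path of new vertices $x_y$, $y\in S\setminus\{x\}$, whose edges
have resistance $\ep$. Join $x_y$ to $y_x$ by a conductance $c'(x,y)$.

As $\ep\to0$, the trace $c_\ep(c')$ of this finite network on $S$ tends to $c'$.
The convergence is uniform on a small closed cube centred at $c$, by Dini's
theorem applied to the energy forms. For small $\ep$, the continuous map
$c'\mapsto c+c'-c_\ep(c')$ therefore sends the cube into itself. Brouwer's theorem
gives $c'$ with $c_\ep(c')=c$. After replacing each complete graph in this way,
all degrees are $\le3$, and Lemma \ref{lem:trace} applies.

\smallskip
\noindent\emph{Step 2: all resistances equal to $1$ or at least $4$.} Write $a$
for the conductances obtained in Step 1. Choose integers $n_x\ge1$ with
$2^{n_x}\ge10\,a(x,y)$ for all $y$, and replace $x$ by the \emph{fibre}
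$\{0,1\}^{n_x}$.

For each ordered pair $(x,y)$ of neighbours, attach to the fibre of $x$ a chain of
$2n_y$ new fibres. They consist of all binary words of the respective lengths
$$
n_x,\ n_x+1,\ n_x+1,\ \dots,\ n_x+n_y-1,\ n_x+n_y-1,\ n_x+n_y .
$$
Consecutive fibres are joined by unit edges. A word is joined to its copy if the
lengths agree, and to its two extensions on the right otherwise. Finally, for
words $w,w'$ of lengths $n_x,n_y$, join $ww'$ at the end of the chain of $(x,y)$
to $w'w$ at the end of the chain of $(y,x)$ by a resistance $R_{xy}$. All degrees
remain $\le3$.

Collapse every fibre to a point. The two chains become a path from $x$ to $y$
with resistance $t_{xy}+2^{-n_x-n_y}R_{xy}$, where
$t_{xy}<3(2^{-n_x}+2^{-n_y})$. We can choose $R_{xy}\ge4$ so that this equals
$1/a(x,y)$. By Lemma \ref{lem:trace}, the collapsed network then realises
$(\mu,\Theta)$.

All vertices of a fibre have the same total conductance to any other given fibre.
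So the new walk projects onto the collapsed one, and we define $Z_\infty$ through
the projection. Couple two walks starting in the same fibre, by giving them the
same projection and letting them append the same letters. Suppose that the
projection passes from some $x$ to a neighbour $y$. During the passage, the
letters which will form the word at $y$ are all appended afresh, so the two walks
coincide on arrival. Such a passage occurs a.s. Hence bounded harmonic functions
are constant on fibres, and the new network has boundary $(X,\mu)$.

Let $F$ be a finite union of fibres, and mark collapsed objects by a bar. Let $U$
be the matrix which lifts functions from $\bar F$ to $F$, and let $Y$ be the one
which spreads mass uniformly over the fibres. The projection property gives
$g|_F\,Y=U\,\bar g|_{\bar F}$, and $U^\top Y$ is the identity. Therefore
$U^\top\Lambda_FU=\bar\Lambda_{\bar F}$. Since $K=U\bar K$, we get
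$\Theta_F=\bar\Theta_{\bar F}$, and the Na\"\i m kernel is unchanged.

\smallskip
\noindent\emph{Step 3: unit conductances.} Consider an edge $[p_0,q_0]$ with
resistance $R_0\ge4$. Recursively write $R_i=s_i+t_i$ with an integer $s_i\ge2$
and $t_i\in[2,3)$, and put $R_{i+1}=3t_i/(3-t_i)\ge6$. Replace the edge by an
infinite ladder of unit edges. It consists of paths of length $1$ from $p_i$ to
$p_{i+1}$, of length $s_i-1$ from $q_i$ to $q_{i+1}$, and of length $3$ from
$p_{i+1}$ to $q_{i+1}$.

The ladder has infinitely many disjoint cutsets of size $2$, so it is recurrent by
the Nash-Williams criterion \cite[Chapter 2]{LP}. Let $\rho_i\ge2$ be the
effective resistance between $p_i$ and $q_i$ in the part beyond the $i$-th rung.
With $\Phi(\rho)=3\rho/(3+\rho)$, we have $\rho_i=s_i+\Phi(\rho_{i+1})$ and
$R_i=s_i+\Phi(R_{i+1})$. Since $\Phi$ is a bounded strict contraction on
$[2,\infty)$, it follows that $\rho_0=R_0$. So the trace of the ladder on
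$\{p_0,q_0\}$ is the original edge.

To raise the degree of a vertex by one, join it to the subdividing vertex of a new
copy of $K_4$ with one subdivided edge. In this way we reach a cubic graph. By
Lemma \ref{lem:trace}, it realises $(\mu,\Theta)$.
\end{proof}

\bigskip

{\bf C. Answer to question (III)}

\begin{thm}\label{thm:III}
Let $X$, $\mu$ and $\Theta$ be as in Theorem \ref{thm:II}. Some network realises
$(\mu,\Theta)$ if and only if $\Theta$ is bounded away from $0$, completely
positive, and
$$
\iint_{A\times A}\Theta\,d\mu\,d\mu=\infty\quad\text{whenever }\mu(A)>0 .
$$
In that case, at most one vertex of infinite degree is needed. Moreover, a cubic
graph realises a pair $(\mu',\Theta')$ with $\mu'$ equivalent to $\mu$ and with the
same jump measure,
$\Theta'\cdot(\mu'\otimes\mu')=\Theta\cdot(\mu\otimes\mu)$.
\end{thm}

\begin{proof}
Necessity is Proposition \ref{pro:nec}. Let
$\Theta=\sum f_k\otimes f_k\ge2\theta>0$ satisfy the conditions.

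\smallskip
\noindent\emph{Step 1: change of measure.} For $\ep>0$, consider the convex set of
all $u\in L^1(\mu)$ with $0\le u\le\sum\alpha_kf_k$ for some finitely supported
$\alpha\ge0$ with $\|\alpha\|\le\ep$. Its closure contains the constant $1$.
Otherwise there is $\psi\in L^\infty$ with $\sup_u\int u\psi<\int\psi$. As $u=0$ is
allowed, $A=\{\psi>t\}$ has positive measure for some $t>0$. Taking $u$ supported
in $A$, we find that the supremum is at least
$t\ep\bigl(\sum_k(\int_Af_k)^2\bigr)^{1/2}=\infty$, a contradiction.

Hence for $n\ge1$ there is a finitely supported $\alpha^{(n)}\ge0$ of norm
$\le1/n$ such that $X_n=\{\sum_k\alpha^{(n)}_kf_k<1\}$ has measure $\le2^{-n}$. By
Borel-Cantelli, there is a Borel function $\ell:X\to\{1,2,\dots\}$ with $\ell\ge n$
a.e.\ on $X_n$, for all $n$. Choose $c$ so that $\mu'=(c/\ell)\,\mu$ is a
probability measure, and put
$$
\Theta'=c^{-2}\,\Theta\cdot(\ell\otimes\ell),\qquad
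\Theta''=c^{-2}\,(\Theta-\theta)\cdot(\ell\otimes\ell)\ge\Theta'/2 .
$$
Both kernels are approximable and bounded away from $0$. Furthermore,
$$
\sum_k\alpha^{(n)}_k\,\ell f_k+\frac1n\,\ell\ge1,\qquad
\sum_k\ell f_k\otimes\ell f_k+\ell\otimes\ell\le
c^2\Bigl(1+\frac1{2\theta}\Bigr)\Theta' .
$$
So both have capacity $0$. Theorem \ref{thm:II} for $(\mu',\Theta')$ gives the last
assertion.

\smallskip
\noindent\emph{Step 2: representing $\mu$.} Realise $(\mu',\Theta'')$ by the
layered network $V$ of \S\ref{sec:duality}.{\bf B}, choosing $\Ccal_n$ so that
$\{\ell\ge n\}$ is a union of its cells. We claim that there is $\beta\ge0$ on $V$
with
\begin{equation}\label{eq:beta}
\sum\nolimits_x\beta(x)\,\nu_x=\theta\mu,\qquad\la\beta,g\beta\ra<\infty .
\end{equation}

Suppose that a signed measure $\rho$ on $\Omega$ satisfies
$\int K(x,\cdot)\,d\rho\ge0$ for all $x$. This harmonic function also has a
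positive representing measure, so $\rho\ge0$ by Claim 2. By the Hahn-Banach
theorem, every non-negative function in $C(\Omega)$ is thus a uniform limit of
functions $\la\beta,K\ra$ with finitely supported $\beta\ge0$.

The functions $\psi_n=(1-2^{-n})\,\theta\min\{\ell,n\}/c$, $n\ge1$, are continuous
on $\Omega$ and increase strictly to $\theta\ell/c$. So we can choose finitely
supported $\beta_n\ge0$, one after the other, with
$$
\psi_n\le\la\beta_1+\dots+\beta_n,K\ra<\psi_{n+1}.
$$
By \eqref{eq:push}, we may replace $\beta_n$ by some $\beta_nP^t$ and assume that
$\la\beta_n,g\beta_n\ra\le4^{-n}$. Then $\beta=\sum\beta_n$ satisfies
\eqref{eq:beta}.

\smallskip
\noindent\emph{Step 3: a new root.} The function $w=1+g\beta$ is finite by
Cauchy-Schwarz, and $Lw=\beta$. On $V\cup\{o'\}$, with root $o'$, define
$$
a'(x,y)=a(x,y)w(x)w(y),\qquad a'(o',x)=\beta(x)w(x)\qquad(x,y\in V).
$$
Then $m'(o')=\theta+\la\beta,g\beta\ra<\infty$ and $m'=mw^2$ on $V$. The new walk
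killed at $o'$ has the transition probabilities $p(x,y)w(y)/w(x)$ and the Green
kernel $g/(w\otimes w)$. Since $P^ng\beta\to0$, its law from $x$, restricted to the
paths which never visit $o'$, is $\Prob_x/w(x)$.

Starting from $o'$, the paths which never return therefore have the measure
$\sum_x\beta(x)\Prob_x/m'(o')$ from the first step on. So the new walk is
transient, $g'(o',o')=1/\theta$, and after the last visit to $o'$ the trajectory
has the law $\sum_x\beta(x)\Prob_x/\theta$. It follows that $Z_\infty$ is still
defined and generates the shift-invariant events. By \eqref{eq:beta}, its law from
$o'$ is $\mu$.

Apply \eqref{eq:Schur} with $F=\{o'\}$. The killed walk has the exit measures
$\nu_x/w(x)$, so the factors $w$ cancel. The new jump measure is
$\theta\,(\mu\otimes\mu)+\Theta''\cdot(\mu'\otimes\mu')=\Theta\cdot(\mu\otimes\mu)$.
\end{proof}

\bigskip

{\bf D. Some consequences and remarks}

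\begin{cor}\label{cor:stable}
Assume one of the following, where $c>0$.
\begin{itemize}
\item[(i)] $X=\partial T$ and $\Theta\ge cJ$, with $(\mu,J)$ as in Theorem
\ref{thm:I}.
\item[(ii)] $\mu$ is a doubling measure on $X$, and for some $s>0$,
$$
\Theta(\xi,\eta)\ge\frac{c}{\mu\bigl(B(\xi,\dist(\xi,\eta))\bigr)\,\dist(\xi,\eta)^s}.
$$
\end{itemize}
Then $(\mu,\Theta)$ is realised by a network if and only if $\Theta$ is
approximable, and in that case it is realised by a cubic graph. This applies to
every lower semicontinuous $\Theta$ satisfying {\rm(i)} or {\rm(ii)}.
\end{cor}

\begin{proof}
We only have to show that $\capa(\Theta)=0$. In case (i), $\capa(J)=0$ by Theorem
\ref{thm:I} and Proposition \ref{pro:nec}. In case (ii), partition $X$ into the
Voronoi cells $C$ of a maximal $\ep$-separated set. By doubling,
$\Theta\ge M/\mu(C)$ on $C\times C$, where $M=c'\ep^{-s}$ and $c'>0$ is independent
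of $\ep$. The family $f_C=(M/\mu(C))^{1/2}\uno_C$, $\alpha_C=(\mu(C)/M)^{1/2}$
gives $\capa(\Theta)\le1/M$.
\end{proof}

\begin{rmk}\label{rmk:noncompact}
Non-compact spaces are covered by a change of measure. Take the stable jump
measure $|\xi-\eta|^{-n-s}\,d\xi\,d\eta$ on $\mathbb R^n$, and let $\mu$ be
proportional to $(1+|\xi|^2)^{-(n+s)/2}\,d\xi$. With respect to $\mu\otimes\mu$,
the kernel is a multiple of the chordal distance on the sphere to the power
$-n-s$. Condition (c) depends only on the measure class of $\mu$, so Corollary
\ref{cor:stable} for the spherical measure verifies it. Thus this jump measure
belongs to simple random walk on a cubic graph.
\end{rmk}

\begin{rmk}\label{rmk:approx}
Approximability is a real restriction, even for kernels comparable with an
isotropic one. On $\mathbb Z_p$ with Haar measure, let $J=|\xi-\eta|_p^{-2}$. Let
$E=-E$ be a closed nowhere dense set of positive measure, and put
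$\Theta=J\cdot(1+\uno_E(\xi-\eta))$. If $A$ and $B$ have positive measure, then
$\uno_A*\uno_{-B}$ is continuous and non-zero. So $\xi-\eta\notin E$ on a subset of
$A\times B$ of positive measure. Since $J$ is locally constant off the diagonal,
every step kernel below $\Theta$ is below $J$. Hence no network realises $\Theta$,
although $J\le\Theta\le2J$.
\end{rmk}

\begin{rmk}\label{rmk:Ramsey}
Theorem \ref{thm:I} suggests that, for continuous kernels, $\capa(\Theta)=0$ might
be replaced by the classical condition \eqref{eq:polar}. The latter is necessary,
by Lemma \ref{lem:cap} and Cauchy-Schwarz. We show that it is not sufficient.

Let $n_k=2^{2^k}$, $w_k=2^{k+1}$, $N_k=n_1\cdots n_k$ and $N_0=1$. By
{\sc Erd\H os}~\cite{Er}, there is a graph $Y_k$ on $n_k$ vertices whose cliques
and independent sets have size $\le w_k$. Let $X=\prod_{k\ge1}Y_k$ carry the
uniform measure $\mu$. Let $\Delta_k$ be the set of pairs which agree in the first
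$k$ coordinates. Split $\Delta_{k-1}$ into the set $A_k$ where the $k$-th
coordinates are equal or adjacent, and the remainder $B_k$. The kernel
$$
\Theta=1+\sum\nolimits_kw_kN_{k-1}\uno_{A_k}
$$
is continuous. The theorem of {\sc Motzkin and Straus}~\cite{MS} says that two
independent, identically distributed vertices of a graph are equal or non-adjacent
with probability at least the reciprocal of the clique number. Apply it to $Y_k$
and to its complement, within each cylinder. For a finite measure $\rho$ on $X$ and
$\rho^2=\rho\otimes\rho$, this gives
$$
\rho^2(\Delta_{k-1})\le w_k\,\rho^2(A_k),\qquad
\rho^2(\Delta_{k-1})\le w_k\bigl(\rho^2(B_k)+\rho^2(\Delta_k)\bigr).
$$
If $\rho$ is a probability measure, then $\rho^2(\Delta_{k-1})\ge1/N_{k-1}$. So the
first inequality shows that $\Theta$ satisfies \eqref{eq:polar}.

For $\rho=f\mu$ with bounded $f\ge0$, iterate the second inequality. Since
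$w_1\cdots w_k/N_k\to0$, we get
$(\int f)^2\le\sum_kw_1\cdots w_k\,\rho^2(B_k)$. Also
$\iint_{B_k}\Theta\le k\,w_{k-1}/n_{k-1}$ for $k\ge2$. Therefore, whenever
$\sum_if_i\otimes f_i\le\Theta$ with bounded $f_i\ge0$,
$$
\sum_i\Bigl(\int f_i\,d\mu\Bigr)^2\le\sum_kw_1\cdots w_k\iint_{B_k}\Theta<\infty .
$$
By Definition \ref{def:Naim} and Proposition \ref{pro:nec}, no network realises
$(\mu,\Theta)$.
\end{rmk}

\begin{rmk}\label{rmk:range}
Two features of the nearest neighbour case are necessarily lost. First, the
realising network is not unique, as Lemma \ref{lem:trace} shows. Second, the steps
of the walk in Theorem \ref{thm:T} cannot in general have bounded length. If they
do, then for each $x$ some finite set $F$ separates the branch at $x$ from the rest
of $T$. By \eqref{eq:Schur}, $\Theta=\Theta_F$ on
$\partial T_x\times(\partial T\setminus\partial T_x)$, so $\Theta$ has finite rank
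there. We have not characterised the kernels of walks with bounded step length.
\end{rmk}

\section{Appendix: the Doob-Na\"\i m formula on networks}\label{sec:appendix}

\begin{proof}[\bf Proof of Theorem \ref{thm:DN}]
Let $h=h_\varphi$ and $\gamma(x)=\sum_ya(x,y)(h(y)-h(x))^2$, so that
$\sum_x\gamma(x)=2\Dir(h)$. The martingale $h(Z_n)$ converges in $L^2$ to
$h(Z_\infty):=\varphi(Z_\infty)$. Thus, for any stopping time $\tau\le\infty$,
\begin{equation}\label{eq:mart}
\Ex_x\bigl(h(Z_\tau)-h(x)\bigr)^2=\Ex_x\sum_{n<\tau}\frac{\gamma(Z_n)}{m(Z_n)} .
\end{equation}
For $\tau=\infty$ this reads $h_{\varphi^2}-h^2=g\gamma$.

Let $F$ be finite and $e_F=\Lambda_F\uno$. By \eqref{eq:Lambda} and the last exit
decomposition, $ge_F(y)$ is the probability that the walk from $y$ visits $F$.
Hence $\Sigma_F=\la e_F,g\gamma\ra$ increases to $2\Dir(h)$ as $F\uparrow V$. Again
by \eqref{eq:Lambda},
$$
\Dir_F:=\frac12\sum_{x,y\in F}a_F(x,y)\bigl(h(x)-h(y)\bigr)^2
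=\la h,\Lambda_Fh\ra-\la e_F,h^2\ra .
$$
Therefore
$$
\frac12\iint\bigl(\varphi(\xi)-\varphi(\eta)\bigr)^2\,\Theta_F\,d\mu\,d\mu
=\la e_F,h_{\varphi^2}\ra-\la h,\Lambda_Fh\ra=\Sigma_F-\Dir_F .
$$

Now let $\tau$ be the first return time to $F$. Multiply \eqref{eq:mart} by $m(x)$
and sum over $x\in F$. The left hand side is at least $2\Dir_F$. By reversal of
paths, the right hand side is $\sum_y\gamma(y)\Prob_y[F\text{ is visited}]=\Sigma_F$.
So $\Dir_F\le\Sigma_F/2\le\Dir(h)$. On the other hand $a_F\ge a$ on $F\times F$,
whence $\liminf\Dir_F\ge\Dir(h)$.

If $\Dir(h)<\infty$, it follows that $\Sigma_F-\Dir_F\to\Dir(h)$. If
$\Dir(h)=\infty$, then $\Sigma_F-\Dir_F\ge\Sigma_F/2\to\infty$. Monotone
convergence completes the proof.
\end{proof}

\end{document}
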